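\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
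\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\inter}{int}
\newcommand{\dimB}{\overline{\dim}_B\,}

\begin{document}

\title[Game-theoretic $p$-caloric functions in arbitrary domains]{Short-time behaviour for game-theoretic $p$-caloric functions in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $u_t=\De_p^G u$ in a domain of $\RR^N$, with initial value $0$ and boundary value $1$. Berti and Magnanini proved Varadhan's formula for $u$ when every boundary point is a limit of exterior points. We show that, for $2\le p\le\infty$, the formula holds locally uniformly whenever the problem has a solution. For the generalized solution in an arbitrary domain, it holds with the distance from the part of the boundary that carries $p$-capacity. For every $1<p<2$ this is false: outside a suitable Cantor set the problem is solvable, but $u$ vanishes at $t=0$ faster than any prescribed function. In that range we prove the formula under a sharp condition on the dimensions of the complement. In terms of Hausdorff dimension alone, the threshold is $N(N-p)/(N+p-2)$.
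\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the {\it game-theoretic $p$-laplacian} acts on smooth functions without critical points by
$$
\De_p^G u=\frac1p\,|\na u|^{2-p}\De_p u=\frac1p\left\{\De u+(p-2)\,\frac{\langle\na^2u\,\na u,\na u\rangle}{|\na u|^2}\right\},
$$
where $\De_pu=\dv(|\na u|^{p-2}\na u)$. Letting $p\to\infty$ gives $\De_\infty^G$. These operators govern tug-of-war games with noise (\cite{PS}).

Let $\Om\subsetneq\RR^N$, $N\ge2$, be a domain, bounded or not. Let $\Ga$ be its boundary and $d_\Ga$ the distance from $\Ga$. We study the problem
\begin{align}
u_t&=\De_p^Gu &&\text{in } \Om\times(0,\infty),\label{heat}\\
u&=0 &&\text{on } \Om\times\{0\},\label{initial}\\
u&=1 &&\text{on } \Ga\times(0,\infty).\label{boundary}
\end{align}
A {\it solution} is a viscosity solution with values in $[0,1]$ that is continuous on $\ol\Om\times[0,\infty)$ outside $\Ga\times\{0\}$. In a rough domain there may be none. There is always a {\it generalized solution} in Wiener's sense, the decreasing limit of the solutions in smooth domains exhausting $\Om$. If solutions exist, it is the largest one.

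Extending the work of Varadhan \cite{Va}, Berti and Magnanini \cite[Theorem 2.9]{BM1} proved that, with $p'=p/(p-1)$,
\begin{equation}\label{varadhan}
\lim_{t\to0^+}4t\log u(x,t)=-p'\,d_\Ga(x)^2
\end{equation}
for $1<p\le\infty$, provided that
\begin{equation}\label{topological}
\Ga=\pa(\RR^N\setminus\ol\Om).
\end{equation}
They obtained locally uniform convergence when $\Ga$ is locally a graph with a suitable modulus of continuity (\cite[Theorem 2.11]{BM1}). Companion results for the resolvent equation and for Pucci operators are in \cite{BM2}, \cite{BM3}. The lower bounds come from barriers centred outside $\ol\Om$, so they do not apply to slits or to Cantor sets. For linear equations more is known. Betsakos, Boudabra and Markowsky \cite{BBM} showed that fast exits of Brownian motion are governed by the nearest regular boundary points; see also \cite{BMM} for variable coefficients and data. Boundary regularity for \eqref{heat} is studied in \cite{BG2} and \cite{BBP}.

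The natural question is whether \eqref{varadhan} holds as soon as \eqref{heat}--\eqref{boundary} can be solved. We shall prove that {\it this is true if and only if $p\ge2$}.

For $2\le p\le\infty$ we compute the limit in every domain. Let $\Ga_*$ be the set of points $y\in\Ga$ such that $B_r(y)\setminus\Om$ has positive $p$-capacity for all $r>0$, and let $d_*=\dist(\cdot,\Ga_*)$. Theorem \ref{th:large-p} states that
\begin{equation}\label{varadhan-cap}
\lim_{t\to0^+}4t\log u(x,t)=-p'\,d_*(x)^2,
\end{equation}
uniformly on bounded subsets of $\Om$, and that $\Ga_*=\Ga$ if the problem has a solution.

For $1<p<2$, Theorem \ref{th:counterexample} provides a Cantor set in whose complement the problem has a solution, and yet
$$
\lim_{t\to0^+}t\log u(x,t)=-\infty\quad\text{for every } x\in\Om.
$$
The decay can be made as fast as we please. There are also bounded counterexamples, and examples in which the limit does not exist (Remark \ref{rem:variants}).

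Some hypothesis is therefore needed for $1<p<2$, but much less than \eqref{topological} suffices. By Theorem \ref{th:small-p}, \eqref{varadhan} holds uniformly on bounded sets if every ball centred on $\Ga$ contains a compact set $F\subset\RR^N\setminus\Om$ whose Hausdorff and upper box dimensions satisfy
\begin{equation}\label{dimension}
\dim_HF>(N-p)\,\max\left\{1,\frac{\dimB F}{N+p-2}\right\}.
\end{equation}
This covers pieces of hypersurfaces, and all domains such that
\begin{equation}\label{hausdorff}
\dim_H\bigl(B_r(y)\setminus\Om\bigr)>\frac{N(N-p)}{N+p-2}\quad\text{for all } y\in\Ga,\ r>0.
\end{equation}
The counterexample gives equality in \eqref{hausdorff}, and in \eqref{dimension} for every value of $\dimB F$ in $[N+p-2,N]$. So both thresholds are sharp. We do not claim that they are necessary conditions for an individual domain. Rates of convergence and a consequence for time-invariant level surfaces are given in Subsection \ref{sec:consequences}.

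The role of $p=2$ can be explained heuristically by writing \eqref{heat} as $p\,|\na u|^{p-2}u_t=\De_pu$. For $p<2$, the heat capacity $p\,|\na u|^{p-2}$ is huge where $u$ is almost flat. A ball with many tiny hot holes, as in \cite{CMu}, can then take a prescribed time to warm up, while its holes make up for any heat it loses. Nesting such balls adds up the delays.

In Section \ref{sec:large} we reduce the problem to elliptic inequalities and prove \eqref{varadhan-cap}. The key step is to find, near $\Ga$, a small ball on which $u$ is at least a power of $t$; the barrier of \cite{BM1} is then centred there. Section \ref{sec:example} contains the counterexample, which rests on explicit barriers. In Section \ref{sec:small}, for $p<2$, the small ball is found by following the flux of a supersolution along a tree of cubes. The known results that we use are stated in the Appendix.

\section{First-order asymptotics for $p\ge2$}\label{sec:large}

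We set $K=\RR^N\setminus\Om$, $\cL=p'\De_p^G$ and
$$
m=1+\frac{N-1}{p-1}=\frac{N+p-2}{p-1}\qquad(m=1\text{ if }p=\infty).
$$
On radial functions $\cL f=f''+(m-1)f'/r$ where $f'\ne0$. Inequalities involving $\cL$ are meant in the viscosity sense. The symbol $\Cp_p$ denotes the capacity associated with $\int(|f|^p+|\na f|^p)\,dx$, and $\Cp_\infty(F)=1$ for $F\ne\varnothing$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $p$.

Throughout, $u$ is either the generalized solution or any solution. {\it In lemmas, proofs and remarks we replace $u(x,t)$ by $u(x,p't)$}, so that $u_t=\cL u$ and the factor $p'$ disappears from \eqref{varadhan}. The first two subsections hold for all $1<p\le\infty$.

\subsection{Two auxiliary elliptic inequalities}

An {\it upper function} is a continuous supersolution $v$ of $v_t=\cL v$ in $\RR^N\times(0,\infty)$ with $0\le v\le1$ and $v=1$ on $K\times(0,\infty)$. A solution in $\Om$ or in a subdomain, extended by $1$, is an upper function. Hence a lower bound valid for all upper functions is valid for $u$.

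\begin{lem}\label{lem:elliptic}
Let $z>0$.
\begin{enumerate}[(i)]
\item The function $U_z(x)=\sup_{t>0}e^{-zt}u(x,t)$ is continuous in $\Om$, where $0\le U_z\le1$ and $\cL U_z\ge zU_z$.
\item Let $v$ be an upper function, $0<s\le T$, and let $\ve>0$ satisfy $\ve e^{zs}>1+\ve$. Then
$$
V(x)=\inf_{0<t\le T}\,[v(x,t)+\ve]\,e^{z(s-t)_+}
$$
is continuous and $\cL V\le zV$ in $\RR^N$. Also, $\ve\le V\le v(\cdot,t)+\ve$ for $s\le t\le T$, and $V(x)=1+\ve$ if $v(x,\cdot)\equiv1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Continuity follows from that of the bounded function $u$ on $\Om\times[0,\infty)$. At each $x_0$ the supremum is attained at some $t_0>0$. If $\psi$ touches $U_z$ from above at $x_0$, then $e^{zt}\psi(x)$ touches $u$ from above at $(x_0,t_0)$, which gives the inequality.

(ii) The quantity to be minimized is at most $1+\ve$ for $t=s$, and is larger than $1+\ve$ for $t$ near $0$, uniformly in $x$. Thus the infimum is a minimum over a fixed compact interval, and $V$ is continuous. Let $\psi$ touch $V$ from below at $x_0$ and let $t_0$ be a minimizing time. For $t\le t_0$ close to $t_0$, the function $e^{-z(s-t)_+}\psi(x)-\ve$ is smooth in $t$ and touches $v$ from below at $(x_0,t_0)$. Its time derivative there is at most $z\,e^{-z(s-t_0)_+}\psi(x_0)$. This proves $\cL V\le zV$. The rest is immediate.
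\end{proof}

Taking $\ve=1$, $z=1/s$ and subtracting $1$, we obtain a continuous function $V$ on $\RR^N$ with
\begin{equation}\label{V}
\cL V\le\frac2s,\qquad 0\le V\le\min_{s\le t\le T}v(\cdot,t),\qquad V(x)=1\ \text{ if } v(x,\cdot)\equiv1.
\end{equation}

\subsection{Constructing barriers}

With $d_\Ga$ in place of $d_*\ge d_\Ga$, the next bound on $u$ is in \cite[Remark 2.10]{BM1}. The device of moving a contact point off a null set is taken from \cite{CLN}.

\begin{lem}[A barrier from above]\label{lem:above}
For $x\in\Om$ and every finite $\rho\in(0,d_*(x)]$,
$$
U_z(x)\le C(1+\sqrt z\rho)^{\frac{m-1}2}e^{-\sqrt z\rho},\qquad
u(x,t)\le C\Bigl(1+\frac{\rho^2}t\Bigr)^{\frac{m-1}2}e^{-\frac{\rho^2}{4t}}.
$$
\end{lem}

\begin{proof}
The second bound follows from the first with $\sqrt z=\rho/(2t)$. We may take $x=0$ and $\rho<d_*(0)$. Let $B$ be the open ball of radius $d_*(0)\le\infty$ about $0$. Since $\pa(\inter K)\subset\Ga_*$, the set $Z=K\cap B$ lies in $\Ga\setminus\Ga_*$. So $Z$ has zero capacity and zero measure, and it is empty if $p=\infty$. For $p<\infty$, $U_z$ is $p$-subharmonic in $B\setminus Z$, and it extends to a $p$-subharmonic function $U\le1$ in $B$ (Theorem \ref{th:superharmonic}). For $p=\infty$ put $U=U_z$.

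For $0<\zeta<z$ let
$$
w(y)=\int_0^\pi e^{\sqrt\zeta\,|y|\cos\vartheta}(\sin\vartheta)^{m-2}d\vartheta\qquad\bigl(w(y)=\cosh(\sqrt\zeta\,|y|)\text{ if } p=\infty\bigr).
$$
This function is smooth, $\cL w=\zeta w$, and $0$ is its only critical point. Suppose that the maximum $a$ of $U/w$ over $\ol B_\rho$ is positive and attained at an interior point $x_0$. If $x_0\in\Om$, testing with $aw$ gives $\zeta\ge z$, which is false.

If $x_0\in Z$, put $\psi(y)=aw(y)+|y-x_0|^4$. By Lemma \ref{lem:contact}, there are $\xi_n\to0$ and $x_n\notin Z$ such that $U-\psi-\xi_n\cdot y$ attains at $x_n$ its maximum over a fixed ball about $x_0$. Then $x_n\to x_0$ and $U(x_n)\to U(x_0)$. Since $\na\psi(x_0)\ne0$, we can pass to the limit in $\cL(\psi+\xi_n\cdot y)(x_n)\ge zU(x_n)$, and again $\zeta\ge z$.

Hence $U(0)\le w(0)/w|_{\pa B_\rho}$. Let $\zeta\to z$ and bound the denominator from below by integrating only over $\vartheta\le(1+\sqrt z\rho)^{-1/2}$.
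\end{proof}

The barrier from below is that of \cite[Lemma 2.7]{BM1}, based on the explicit solution found in \cite{BG1}.

\begin{lem}[A barrier from below]\label{lem:below}
Let $v$ be an upper function with $v\ge a>0$ on $\ol B_r(y)\times[s,1]$, where $r,s\in(0,1)$. Then
$$
v(x,t)\ge c\,a\,r^m e^{-\frac{|x-y|^2}{4(t-s)}}\quad\text{for } x\in\RR^N,\ s<t\le1.
$$
\end{lem}

\begin{proof}
The function $G(x,t)=t^{-m/2}e^{-|x|^2/(4t)}$ solves $G_t=\cL G$ classically for $x\ne0$, and $c\,r^mG\le1$ for $|x|\ge r$, with some $c\le1$. For $\de>0$, consider $v(x,t)-c\,a\,r^mG(x-y,t-s)+\de t$ on $\{|x-y|\ge r\}\times[s,1]$. It is positive on the parabolic boundary and near infinity, and has no minimum elsewhere because $v$ is a supersolution. Let $\de\to0$. In $B_r(y)$ the claim is trivial.
\end{proof}

Let $\te\ge1$ and $0<s\le1/4$. We call a compact set $F\subset K$ {\it $(\te,s)$-active} if, for every upper function $v$, there is a point $y$ such that
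$$
\dist(y,F)\le s\qquad\text{and}\qquad v\ge s^\te\ \text{ on }\ \ol B_{s^\te}(y)\times[s,1].
$$
We call $F$ {\it active} if this holds for some $\te$ and all small $s$. If $F$ is $(\te,s)$-active and $s\le t^2\le1/4$, Lemma \ref{lem:below} gives
\begin{equation}\label{lower}
4t\log u(x,t)\ge-\frac{1}{1-t}\Bigl(s+\max_{y\in F}|x-y|\Bigr)^2-C\,\te\,t\log\frac1s.
\end{equation}

\begin{lem}\label{lem:criterion}
Let $\Sigma\ne\varnothing$ be either $\Ga$ or $\Ga_*$. If every ball centred on $\Sigma$ contains an active set, then $4t\log u(x,t)\to-\dist(x,\Sigma)^2$ as $t\to0^+$, uniformly on bounded subsets of $\Om$.
\end{lem}

\begin{proof}
The upper bound is Lemma \ref{lem:above}. Fix a bounded set $S\subset\Om$ and $r>0$. Cover the points of $\Sigma$ nearest to points of $S$ by finitely many balls $B_r(y_i)$, $y_i\in\Sigma$, and choose active sets $F_i\subset B_r(y_i)$. For each $x\in S$ there is an $i$ with $\max_{y\in F_i}|x-y|\le\dist(x,\Sigma)+2r$. Apply \eqref{lower} with $s=t^2$, let $t\to0^+$, and then $r\to0^+$.
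\end{proof}

\subsection{First-order asymptotics for arbitrary domains}

\begin{lem}[Sets of positive capacity are active]\label{lem:capacity}
Set $2\le p\le\infty$. There are $\te,s_0>0$, depending only on $N$ and $p$, such that every compact $F\subset K$ of diameter at most $1$ is $(\te,s)$-active for $0<s\le\min\{s_0,\Cp_p(F)\}$.
\end{lem}

\begin{proof}
Let $v$ be an upper function and $T=1$. If $p=\infty$, take $y\in F$ and $V$ as in \eqref{V}. In $B_s(y)\setminus\{y\}$ the function $\psi=(1-|x-y|/s)^2$ satisfies $\cL\psi=2/s^2>2/s$. Hence $V\ge\psi$ there, and $V\ge1/4$ on $\ol B_{s/2}(y)$.

Let $p<\infty$. Since $Cs^{-N}$ balls of radius $s$ centred on $F$ cover $F$, there is $y\in F$ with
\begin{equation}\label{pigeon}
\Cp_p\bigl(F\cap\ol B_s(y)\bigr)\ge c\,s^N\Cp_p(F)\ge c\,s^{N+1}.
\end{equation}
Take $V$ from Lemma \ref{lem:elliptic}(ii) with $z=s^{-2}$ and $\ve=3e^{-1/s}<1$. For $\de>0$ let
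$$
W(x)=\inf_{x'\in\RR^N}\bigl\{V(y+sx')+|x-x'|^2/\de\bigr\}.
$$
Then $W\ge\ve$, $W$ is semiconcave, and $\cL W\le W$. Since $p\ge2$, almost everywhere we have
\begin{equation}\label{weak}
\De_pW\le(p-1)\,W|\na W|^{p-2}\le C\bigl(W^{p-1}+|\na W|^{p-1}\bigr).
\end{equation}
As in \cite{JJ}, this also holds weakly. Indeed, the $p$-laplacians of the mollifications of $W$ are uniformly bounded above and converge almost everywhere, so Fatou's lemma applies.

Let $\eta$ be a cut-off function for $\ol B_1$ in $B_2$. Test the first inequality in \eqref{weak} with $W^{3/2-p}\eta^p$. Young's inequality and \eqref{trudinger} give
$$
\int\eta^pW^{\frac12-p}|\na W|^p\,dx\le C\int_{B_2}W^{\frac12}dx\le C\Bigl(\min_{\ol B_1}W\Bigr)^{\frac12}.
$$
For small $\de$, we have $W(x)\ge1/2$ whenever $y+sx\in F$. So $2\eta W^{1/(2p)}$, after rescaling, is admissible for the capacity in \eqref{pigeon}. Letting $\de\to0$ we get
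$$
c\,s^{N+1}\le C\,s^{N-p}\Bigl(\min_{\ol B_s(y)}V\Bigr)^{\frac12}.
$$
Therefore $v\ge c\,s^{2p+2}-3e^{-1/s}\ge s^{2p+3}$ on $\ol B_s(y)\times[s,1]$, if $s_0$ is small.
\end{proof}

\begin{thm}[Varadhan's formula in arbitrary domains]\label{th:large-p}
Set $2\le p\le\infty$. Let $\Om\subsetneq\RR^N$ be any domain, and let $u$ be the generalized solution, or any solution, of \eqref{heat}--\eqref{boundary}.
\begin{enumerate}[(i)]
\item If $\Ga_*=\varnothing$, then $u\equiv0$. Otherwise \eqref{varadhan-cap} holds uniformly on bounded subsets of $\Om$. In particular, \eqref{varadhan} holds throughout $\Om$ if and only if $\Ga_*=\Ga$.
\item If $u$ is a solution, then $\Ga_*=\Ga$, and \eqref{varadhan} holds uniformly on compact subsets of $\ol\Om$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $\Ga_*=\varnothing$, let $\rho\to\infty$ in Lemma \ref{lem:above}. Otherwise combine Lemmas \ref{lem:criterion} and \ref{lem:capacity}.

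(ii) If $d_*(y)>0$ at some $y\in\Ga$, Lemma \ref{lem:above} gives $u(x,t)\le1/2$ for all $x\in\Om$ near $y$ and all small $t$. This contradicts \eqref{boundary}.
\end{proof}

\section{A counterexample for $1<p<2$}\label{sec:example}

In this section $1<p<2$, which is equivalent to $m>N$.

\subsection{Barriers in a perforated ball}

The first lemma says that a hole has a stronger effect when it lies on a steep slope. We put $L=2/\sqrt{p-1}$.

\begin{lem}[One hole]\label{lem:hole}
There is $\ga=\ga(N,p)>0$ with the following property. Let $\xi\in\RR^N$, and let $W\ge0$ be continuous on $\ol B_L$, with $\cL(W+\xi\cdot x)\le1$ in $B_L$ and $\min_{\ol B_1}W\le1$. Then
$$
\min_{\ol B_a}W\le C\,(1+|\xi|)^{-\ga}a^{2-m}+C\,(1+|\xi|)\quad\text{for } 0<a\le1.
$$
\end{lem}

\begin{proof}
Write $\mu(\rho)=\min_{\ol B_\rho}W$. We first show that
\begin{equation}\label{near}
\mu(a)\le C\,(\rho/a)^{m-2}\bigl(\mu(\rho)+|\xi|\rho+\rho^2\bigr)\quad\text{for } 0<a\le\rho\le1.
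\end{equation}
Put $b=\mu(a)\,a^{m-2}$. We may assume $(m-2)\,b>2(2\rho)^m$. Then
$$
\psi=b\,\bigl(|x|^{2-m}-(2\rho)^{2-m}\bigr)+|x|^2-4\rho^2
$$
has negative radial derivative for $a\le|x|\le2\rho$, and $\cL\psi=2m>1$. The function $V=W+\xi\cdot x+2\rho|\xi|$ satisfies $W\le V\le W+4\rho|\xi|$ on $\ol B_{2\rho}$. So $V\ge\psi$ on the boundary of the annulus, and hence inside. It follows that $\mu(\rho)+4\rho|\xi|\ge(1-2^{2-m})\,b\,\rho^{2-m}-3\rho^2$, which is \eqref{near}.

Next fix $\be$ with $N-2<\be<m-2$. We claim that, for some $c_0=c_0(N,p)>0$,
\begin{equation}\label{far}
\mu(\rho)\le C\rho^{-\be}\quad\text{if } \rho\le1 \text{ and } \rho^{-\be-1}\le c_0|\xi|.
\end{equation}
Let $A(\xi)$ be the matrix \eqref{matrix} and $\|x\|=|A(\xi)^{-1/2}x|$, so that $\sqrt{p-1}\,|x|\le\|x\|\le|x|$. For $\psi=M(\|x\|^{-\be}-2^{-\be})$ we have
$$
\tr\bigl[A(\xi)\na^2\psi\bigr]=M\be(\be+2-N)\,\|x\|^{-\be-2}.
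$$
Fix $M=M(N,p)$ so that this exceeds $2$ for $\|x\|\le2$, and $\psi>1$ for $\|x\|\le1$. Put $\rho'=\sqrt{p-1}\,\rho$. In the ring $\rho'\le\|x\|\le2$ we have $|\na\psi|\le Cc_0|\xi|$ and $|\na^2\psi|\le C\|x\|^{-\be-2}$. For small $c_0$ we get $|A(\xi+\na\psi)-A(\xi)|\le Cc_0$, and so $\cL(\psi+\xi\cdot x)>1$ in the ring. If $\mu(\rho)\ge M(\rho')^{-\be}$, then $W\ge\psi$ on the boundary of the ring, and hence inside. This gives $W>1$ on $\ol B_1$, a contradiction. Thus \eqref{far} holds.

If $c_0|\xi|\le1$, the lemma is \eqref{near} with $\rho=1$. Otherwise define $\rho$ by $\rho^{-\be-1}=c_0|\xi|$. For $a\ge\rho$, \eqref{far} gives $\mu(a)\le C|\xi|$. For $a<\rho$, \eqref{near} and \eqref{far} give $\mu(a)\le C\rho^{m-2-\be}a^{2-m}$. So we can take $\ga=(m-2-\be)/(\be+1)$.
\end{proof}

Given $0<r\le2^{-m}$, $0<\tau\le1$ and $h>0$, we define the {\it holes} of $\ol B_r$ as the balls $\ol B_a(y)$ with
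\begin{equation}\label{holes}
y\in5h\,\ZZ^N,\qquad |y|+2h<r,\qquad h^m=\tau\,a^{m-2}.
\end{equation}

\begin{lem}[Many holes]\label{lem:holes}
There are $C_1=C_1(N,p)$ and $h_*=h_*(N,p,r,\tau)>0$ such that the following holds for $h\le h_*$. If $V\in C(\RR^N)$, $0\le V\le1$, $\cL V\le1$, and $V\ge\ell$ on the holes, then $V\ge\ell-C_1\tau$ on $\ol B_r$.
\end{lem}

\begin{proof}
Put $R=\tau r/4$, $r'=r-2R$ and $H=5\sqrt N\,h$. We take $h$ so small that $a\le H\le R^2$ and $H+2h<R$.

Fix $x_*\in\ol B_{r'}$ and let $f(x)=-|x-x_*|^4/R^4$. The function $V-f$ attains its minimum over $\RR^N$ at a point $x_0\in\ol B_R(x_*)$, and $V(x_0)\le V(x_*)$. There is a hole $\ol B_a(y)$ with $|y-x_0|\le H$. Put $\varrho=|x_0-x_*|$ and $\xi=\na f(x_0)$, so that $|\xi|=4\varrho^3/R^4$. Taylor's formula for $f$ gives
$$
V(x)\ge V(x_0)+\xi\cdot(x-x_0)-\La H^2\quad\text{on }\ol B_{LH}(y),
$$
with $\La=C(1+\varrho^2/R^4)\ge1$. Lemma \ref{lem:hole} applies, with slope $\xi/(\La H)$ and radius $a/H$, to
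$$
W(x)=1+\frac{V(y+Hx)-V(x_0)-\xi\cdot(y+Hx-x_0)}{\La H^2}.
$$
Since $H^ma^{2-m}=C\tau$, it yields
$$
\ell-V(x_0)\le C\,\tau\,\La\Bigl(1+\frac{|\xi|}{\La H}\Bigr)^{-\ga}+C\,(\La H^2+|\xi|H).
$$
We always have $\La\le C/R^2$ and $|\xi|\le4/R$, so the last term tends to $0$ with $h$. If $\varrho\le R^2$, then $\La\le C$ and the first term is at most $C\tau$. If $\varrho>R^2$, then $|\xi|\ge4R^2$ and the first term tends to $0$ with $h$. All these bounds are uniform in $V$ and $x_*$. Hence, for small $h$, $V\ge\ell':=\ell-C\tau$ on $\ol B_{r'}$.

Finally, $\psi=\ell'-2+2(r'/|x|)^m$ satisfies $\cL\psi\ge m2^{-m}(r')^{-2}>1$ for $r'<|x|<2r'$, and $\psi\le V$ on the two bounding spheres. Since $r'/r=1-\tau/2$, we obtain $V\ge\ell'-m\tau$ on $\ol B_r$.
\end{proof}

\subsection{The Cantor set}

Let $\tau_k\in(0,1]$, $k\ge1$, be a summable sequence. Set $r_0=2^{-m}$ and $E_0=\ol B_{r_0}$. Suppose that $E_{k-1}$ is a finite union of disjoint closed balls of radius $r_{k-1}$. We obtain $E_k$ by replacing each ball with a translated copy of the holes \eqref{holes}, where $(r,\tau,h,a)=(r_{k-1},\tau_k,h_k,r_k)$. We choose $h_k$ so small that Lemma \ref{lem:holes} applies and
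\begin{equation}\label{small-h}
m\,h_k^2\le\tau_k,\qquad 20\sqrt N\,h_k\le r_{k-1},\qquad h_k\le(\tau_kr_{k-1})^k.
\end{equation}
Let $Y_k$ be the set of centres of the balls of $E_k$. Then $r_k<h_k$, and the balls $\ol B_{2h_k}(y)$, $y\in Y_k$, are disjoint and lie in $\inter E_{k-1}$. We put $K=\bigcap_kE_k$. Its complement $\Om$ is an increasing union of connected open sets, so it is a domain, and $\Ga=K$.

\begin{lem}[Dimensions]\label{lem:dimensions}
We have $\dim_HK=N(m-2)/m$. For each $D\in(0,N]$, every ball centred on $K$ contains a compact set $F\subset K$ with $\dimB F=D$ and $\dim_HF=D(m-2)/m$.
\end{lem}

\begin{proof}
By \eqref{small-h}, $\log r_{k-1}$ and $\log\tau_k$ are $o(\log h_k)$. So $h_k=r_k^{(m-2)/m+o(1)}$. Since $Y_k$ has at most $Ch_k^{-N}$ points, $\dim_HK\le N(m-2)/m$. The reverse inequality follows from the second claim.

Put $D'=D(m-2)/m$ and fix a compact Ahlfors $D$-regular set $S\subset B_{1/2}$, for instance a self-similar Cantor set or a cube. Constants may now depend on $S$. Start from a ball of some $E_{k_0}$ contained in the given ball. In each retained ball $\ol B_{r_{k-1}}(y)$, retain the holes whose centres are within $5\sqrt N\,h_k$ of $y+r_{k-1}S$. Their number is comparable to $(r_{k-1}/h_k)^D$. So the total number of retained balls of generation $k$ is
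$$
\cN_k=h_k^{-D+o(1)}=r_k^{-D'+o(1)}.
$$
The limit set $F$ thus has $\dimB F\ge D$ and $\dim_HF\le D'$.

Let $\mu$ be the probability measure on $F$ giving mass $1/\cN_k$ to each retained ball of generation $k$. Put $n(\rho)=\cN_k$ for $r_k\le\rho<h_k$, and $n(\rho)=\cN_{k-1}(r_{k-1}/\rho)^D$ for $h_k\le\rho<r_{k-1}$. By the regularity of $S$, $F$ is covered by $Cn(\rho)$ balls of radius $\rho$, and every ball of radius $\rho$ has mass at most $C/n(\rho)$. Since $\rho^{-D'+o(1)}\le n(\rho)\le\rho^{-D+o(1)}$, we get $\dimB F\le D$ and, by the mass distribution principle, $\dim_HF\ge D'$.
\end{proof}

\subsection{Failure of Varadhan's formula}

\begin{lem}\label{lem:two-bounds}
Let $u$ be the generalized solution in $\RR^N\setminus K$. There is $c_1=c_1(N,p)>0$ such that, for $k\ge0$, $0<s\le1$ and $z>0$,
\begin{align}
u(x,t)&\ge1-\frac{2C_1}s\sum_{i>k}\tau_i&&\text{for } x\in E_k\setminus K,\ t\ge s,\label{inside}\\
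u(x,t)&\le e^{zt}\prod_{i>k}(1+c_1z\tau_i)^{-1}&&\text{for } x\notin E_k,\ t>0.\label{outside}
\end{align}
\end{lem}

\begin{proof}
Let $v$ be the solution in a smooth domain compactly contained in $\Om$, extended by $1$. Let $V$ be as in \eqref{V}, with any $T\ge s$. Then $V=1$ on $E_n$ for large $n$. Lemma \ref{lem:holes}, applied to $sV/2$, gives $\min_{E_{i-1}}V\ge\min_{E_i}V-2C_1\tau_i/s$. Summing over $i$ proves \eqref{inside} for $v$ on all of $E_k$, and hence for $u$.

To prove \eqref{outside}, let $U=U_z$, fix $R\ge1$, and put
$$
b_R=\max_{\pa B_R}U,\qquad M_k=\max_{\ol B_R\setminus\inter E_k}U.
$$
We claim that
\begin{equation}\label{recursion}
M_{k-1}\le\max\bigl\{b_R,\ (1+c_1z\tau_k)^{-1}M_k\bigr\}.
\end{equation}
Write $h=h_k$, and let $M'\ge M_{k-1}$ be the maximum of $U$ over $\ol B_R\setminus\bigcup_{y\in Y_k}B_h(y)$. We may assume $M'>b_R$. Since $\cL U\ge zU$, $U$ has no positive local maximum. So $M'$ is attained on a sphere $\pa B_h(y)$ with $y\in Y_k$. In the annulus $r_k\le\rho=|x-y|\le2h$ consider
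$$
w=1+\frac{p-1}{2m}\,z\,\phi(\rho),\qquad
\phi(\rho)=\frac{h^m\rho^{2-m}}{m-2}+\frac{\rho^2}2-\frac{m\,h^2}{2(m-2)}.
$$
For $\rho\ne h$ we have $\phi>0$, $\phi'\ne0$ and $\cL\phi=m$. Moreover $\phi(h)=\phi'(h)=0$ and $\phi''(h)=m$. Hence $\tr[A(\nu)\na^2w]\le z/2<zw$ for every unit vector $\nu$ allowed in the viscosity inequality. Thus $U/w$ has no positive interior maximum in the annulus. It equals $M'$ at an interior point and is less than $M'$ for $\rho=2h$, so its maximum is attained for $\rho=r_k$. By \eqref{small-h}, $\phi(r_k)\ge\tau_k/(2m-4)$. We conclude that $M_k\ge(1+c_1z\tau_k)M'$, which proves \eqref{recursion}.

Iterating \eqref{recursion} and using $U\le1$, we obtain
\begin{equation}\label{iterated}
M_k\le\max\Bigl\{b_R,\ \prod_{i>k}(1+c_1z\tau_i)^{-1}\Bigr\}.
\end{equation}
By Lemma \ref{lem:above}, $b_R\to0$ as $R\to\infty$, and \eqref{outside} follows.
\end{proof}

\begin{thm}[Failure of Varadhan's formula]\label{th:counterexample}
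Set $1<p<2$ and $N\ge2$, and let $g:(0,\infty)\to(0,\infty)$ be non-decreasing. There is a Cantor set $K$ such that, in the domain $\Om=\RR^N\setminus K$:
\begin{enumerate}[(i)]
\item problem \eqref{heat}--\eqref{boundary} has a solution;
\item for every solution $u$ and every $x\in\Om$, $u(x,t)\le g(t)$ for all small $t$;
\item $\dim_HK=\frac{N(N-p)}{N+p-2}$ and, for each $D\in(0,N]$, every ball centred on $K$ contains a compact set $F\subset K$ with $\dimB F=D$ and $\dim_HF=\frac{D(N-p)}{N+p-2}$.
\end{enumerate}
For $g(t)=e^{-1/t^2}$, formula \eqref{varadhan} fails at every point of $\Om$.
\end{thm}

\begin{proof}
For any summable sequence $(\tau_k)$, (iii) is Lemma \ref{lem:dimensions}. Each $E_k$ is a neighbourhood of $K$, so \eqref{inside} shows that the generalized solution attains \eqref{boundary} continuously. This proves (i). It suffices to prove (ii) for this solution, which is the largest one.

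We divide the indices into consecutive blocks. The $n$-th block has $q_n$ elements, and on it $\tau_k=T_n/q_n$, where $T_n\le1$ and $\sum T_n<\infty$. Fix $x\in\Om$. For large $n$, \eqref{outside} with $z=q_n/(c_1T_n)$ gives
\begin{equation}\label{block}
u(x,t)\le e^{q_n/2}\,2^{-q_n}\le e^{-q_n/6}\quad\text{for } t\le c_1T_n/2.
\end{equation}
Take $T_n=2^{-n}$ and $q_n$ so large that $e^{-q_n/6}\le g(c_12^{-n-2})$. Then $u(x,t)\le g(t)$ for $c_12^{-n-2}\le t\le c_12^{-n-1}$ and all large $n$.
\end{proof}

\begin{rem}\label{rem:variants}
(i) {\it A bounded example.} Take $T_n=2^{-n}$, $q_n=8^n$ and $\Om=B_4\setminus K$. The proofs of \eqref{inside}, and of \eqref{iterated} with $R=2$, are unchanged. The boundary values on $\pa B_4$ are attained, since $u$ is not smaller than the solution in $B_4$. For large $z$, a block with $16^n\le c_1z<16^{n+1}$ shows that the product in \eqref{iterated} is at most $\exp(-c\,z^{3/4})$. Lemma \ref{lem:above} bounds $b_2$. With $z=t^{-2}$ we find $\limsup_{t\to0^+}4t\log u\le-4$ in $B_2\setminus K$, where $d_\Ga<2$ because $0\in K$.

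(ii) {\it The limit need not exist.} Each $\tau_k$ may be chosen after $E_{k-1}$ has been built. If the $n$-th block ends at $k$, choose $T_{n+1}\le\min\{T_n/2,r_k^3\}$ and $q_{n+1}\ge T_{n+1}^{-2}$. Along the times $t=r_k$, \eqref{inside} and Lemma \ref{lem:below} with $s=r_k^2$, together with Lemma \ref{lem:above}, give $4t\log u\to-d_\Ga^2$. Along the times $t=c_1T_n/2$, \eqref{block} gives $t\log u\to-\infty$. So no other definition of $\Ga_*$ can make \eqref{varadhan-cap} true in all domains for $p<2$.
\end{rem}

\section{First-order asymptotics for $1<p<2$}\label{sec:small}

For $p<2$ the factor $|\na W|^{p-2}$ in \eqref{weak} is singular, and the energy argument breaks down. We replace it with a compactness iteration in the spirit of \cite{CP}.

\subsection{The flux of a supersolution}

Cubes are closed. The cube $3Q$ is concentric with $Q$ and has three times its side, $\cD_j(Q)$ is the family of subcubes obtained from $Q$ by $j$ bisections, and $I=[0,1]^N$. For $1<p\le2$ put
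$$
\fhi_p(g,\om)=(g+\om)^{p-1}-g^{p-1}\le\min\{\om^{p-1},\,g^{p-2}\om\},\qquad g\ge0,\ \om>0.
$$
This function is non-increasing in $g$, and increasing, concave and subadditive in $\om$.

Let $Q$ have side $r$. A pair $(P,\om)$, with $P$ affine and $\om>0$, is {\it admissible} for a function $V$ in $Q$ if $P\le V$ in $3Q$ and $V<P+\om r$ at some interior point of $Q$. We set
$$
\Phi_p(V,Q)=\inf\bigl\{\fhi_p(|\na P|,\om):\ (P,\om)\text{ admissible}\bigr\}.
$$
This is a substitute for the oscillation of the flux $|\na V|^{p-2}\na V$ over $Q$.

The next lemma is a one-sided, discrete relative of the differentiability estimates for the flux with measure data in \cite{AKM} and \cite{DKM}. We prove the form that we need by partial balayage (compare \cite{GS}).

\begin{lem}\label{lem:superharmonic}
Let $1<p\le2$ and let $U$ be $p$-superharmonic in the interior of $3I$. Then
$$
\sum_{Q\in\cD_j(I)}2^{-j(N-1)}\,\Phi_p(U,Q)=O(j)\quad\text{as } j\to\infty.
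$$
For $p=2$, the same holds if $U$ is superharmonic after a linear change of variables.
\end{lem}

\begin{proof}
In this proof constants may depend on $U$. We claim that there is $r_1>0$ with the following property. For every $M\ge1$ and every $x\in I$ outside a set of measure at most $C/M$, $U(x)$ is finite, and there are a vector $\xi$ and numbers $\om_r>0$, $0<r\le r_1$, with
\begin{equation}\label{claim}
U(y)\ge U(x)+\xi\cdot(y-x)-\om_r\,r\ \text{ in } B_r(x),\qquad \fhi_p(|\xi|,\om_r)\le CMr.
\end{equation}
Assume this, and let $\ell=2^{-j}$ be small. If the interior of $Q\in\cD_j(I)$ contains such a point, then $\Phi_p(U,Q)\le CM\ell$. So at most $C\ell^{-N}/M$ cubes violate this bound, and none does if $M>C\ell^{-N}$. Summing over $M=1,2,4,\dots$ proves the lemma.

The claim is local, and for $p=2$ it is invariant under linear maps. So we may assume that $U\ge1$ is $p$-superharmonic near $\ol B_8$, and consider $x\in B_1$. By Theorem \ref{th:superharmonic}, $U\in L^q(B_8)$ for some $q>p-1$.

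{\it Step 1.} Put $U_i=\min\{U,i\}$, and let $w_i\in U_i+W_0^{1,p}(B_8)$ solve
$$
-\De_pw_i=\min\{M,\ i\,(U_i-w_i)_+\},
$$
the Euler equation of a convex coercive functional. Then $w_i\ge1$. Since $U_i$ is a weak supersolution, testing with $(w_i-U_i)_+$ gives $w_i\le U_i$. By Theorem \ref{th:poisson}, a subsequence converges in $C^1_{\rm loc}(B_8)$ to a function $w$ such that
$$
1\le w\le U,\qquad 0\le f:=-\De_pw\le M,\qquad f=M\ \text{ a.e. on }\{w<U\}.
$$

{\it Step 2.} Let $X=|\na w|^{p-2}\na w$. Testing $-\De_pw\ge0$ with $w^{-\de}\eta^p$, where $\eta$ is a cut-off function and $\de>0$ is small, gives
$$
\int_{B_7}w^{-1-\de}|\na w|^p\,dx\le C\int_{B_8}U^{p-1-\de}dx.
$$
If $(1+\de)(p-1)\le q$, H\"older's inequality then gives $\int_{B_7}|X|\,dx\le C$. Hence $\int_{B_6}f\,dx\le C$, with $C$ independent of $M$. Therefore $|\{w<U\}\cap B_6|\le C/M$ and $\int_{B_6}f^2dx\le CM$. By \eqref{cianchi}, $\int_{B_3}|\na X|^2dx\le CM$. By the maximal theorem, every $x\in B_1$ outside a set of measure at most $C/M$ satisfies
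\begin{equation}\label{good}
w(x)=U(x),\qquad \fint_{B_r(x)}|\na X|^2dy\le M^2\quad\text{for all } r\le2.
\end{equation}

{\it Step 3.} Fix such a point $x$, and let $\xi=\na w(x)$ and $r\le1/2$. Summing Poincar\'e's inequality over dyadic radii, we get $\fint_{B_{4r}(x)}|X-X(x)|\,dy\le CMr$. By \eqref{gradient},
$$
|\na w|\le G:=C\bigl(|\xi|^{p-1}+Mr\bigr)^{\frac1{p-1}}\quad\text{in } B_{2r}(x).
$$
Since $\na w=|X|^{p'-2}X$ and $p'\ge2$, we have $|\na^2w|\le CG^{2-p}|\na X|$ in that ball. Put $P(y)=w(x)+\xi\cdot(y-x)$. Using \eqref{good} and the same summation twice more, we obtain
$$
\fint_{B_{2r}(x)}|w-P|\,dy\le CG^{2-p}Mr^2.
$$
As $\cL w\le0$, \eqref{local-max} gives $U\ge w\ge P-\om_rr$ in $B_r(x)$, with $\om_r=CG^{2-p}Mr$. If $|\xi|^{p-1}\ge Mr$, then $|\xi|^{p-2}\om_r\le CMr$. Otherwise $\om_r^{p-1}\le CMr$. In both cases \eqref{claim} holds.
\end{proof}

From now on $1<p<2$.

\begin{lem}[Decay of the flux]\label{lem:decay}
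Let $\ve>0$. There are $J$ and $C$, depending only on $N,p,\ve$, with the following property. Let $V\in C(\RR^N)$ satisfy $\cL V\le\la$, where $\la>0$. For a cube $Q$ of side $r\le1$, put $E(Q)=r^{N-1+\ve}\Phi_p(V,Q)$. Then there is $j=j(Q)\in\{1,\dots,J\}$ such that
\begin{equation}\label{decay}
\sum_{Q'\in\cD_j(Q)}E(Q')\le\frac14\,E(Q)+C\,\la^{p-1}r^{N+p-2}.
\end{equation}
\end{lem}

\begin{proof}
We claim that there is $J$ such that, if $\cL V\le1/J$ and $(P,1)$ is admissible for $V$ in $I$, then
\begin{equation}\label{normalized}
\sum_{Q'\in\cD_j(I)}2^{-j(N-1+\ve)}\,\Phi_p(V,Q')\le\frac14\,\fhi_p(|\na P|,1)\quad\text{for some } 1\le j\le J.
\end{equation}
This implies \eqref{decay}. Indeed, choose $(P,\om)$ admissible in $Q=x_Q+rI$, with $\fhi_p(|\na P|,\om)\le\Phi_p(V,Q)+(\la r)^{p-1}$. Put $\hat\om=\om+J\la r$, apply \eqref{normalized} to $V(x_Q+rx)/(r\hat\om)$, and use the homogeneity and subadditivity of $\fhi_p$.

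Suppose that, for each $J=n$, the claim fails for some $V_n$ and $P_n$. Put $\xi_n=\na P_n$ and $W_n=V_n-P_n\ge0$. By \cite[Theorem 8.5]{DM}, a subsequence of $W_n$ Gamma-converges in $\inter 3I$ to a lower semicontinuous function $W$. This means that $\liminf W_n(x_n)\ge W(x)$ whenever $x_n\to x$, and that $W_n(x_n)\to W(x)$ for some such sequence. In particular $\min_IW\le1$, and viscosity supersolution inequalities pass to the limit.

Let $Q'\in\cD_j(I)$, $j\ge1$, and let $(P,\om)$ be admissible for $W$ in $Q'$. The two properties above give numbers $\de_n\to0$ such that $(P+P_n-\de_n,\om)$ is admissible for $V_n$ in $Q'$ when $n$ is large. Thus
\begin{equation}\label{transfer}
\Phi_p(V_n,Q')\le\fhi_p(|\na P+\xi_n|,\om)\quad\text{for large } n.
\end{equation}

After passing to a subsequence, there are two cases. If $\xi_n\to\xi$, then $U=W+\xi\cdot x$ satisfies $\cL U\le0$, so it is $p$-superharmonic. By \eqref{transfer},
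$$
\limsup_{n\to\infty}\frac{\Phi_p(V_n,Q')}{\fhi_p(|\xi_n|,1)}\le\frac{\Phi_p(U,Q')}{\fhi_p(|\xi|,1)}.
$$
If $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|\to\nu$, then $\tr[A(\nu)\na^2W]\le0$. So $W$ is superharmonic after a linear change of variables. Since $\fhi_p(|\na P+\xi_n|,\om)/\fhi_p(|\xi_n|,1)\to\om$, the same upper limit is now at most $\Phi_2(W,Q')$.

In both cases, Lemma \ref{lem:superharmonic} and the fact that $j2^{-j\ve}\to0$ provide a fixed $j$ for which $V_n$ satisfies \eqref{normalized} for all large $n$. This is a contradiction.
\end{proof}

\subsection{Asymptotics under a sharp condition on dimensions}

We denote by $\cH^\si_\infty$ the $\si$-dimensional Hausdorff content.

\begin{lem}[Sets of large dimension are active]\label{lem:content}
Let $\si>(N-p)\max\{1,D/(N+p-2)\}$. There are $\te,s_0>0$, depending only on $N,p,\si,D$, with the following property. Suppose that a compact set $F\subset K$ meets at most $\La r^{-D}$ dyadic cubes of side $r$, for every dyadic $r\le1$. Then $F$ is $(\te,s)$-active for $0<s\le\min\{s_0,\cH_\infty^\si(F)/\La\}$.
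\end{lem}

\begin{proof}
Here constants depend on $N,p,\si,D$. Choose $\al>1$ and $\ve\in(0,1/2]$ such that
$$
\ga:=\al(N+p-2)-D>0,\qquad \al(N-p+p\ve)\le\si.
$$
Fix $b\ge2$ with $b\ga\ge\al(p-1)+2$, and a dyadic number $r_0\in(s^b/2,s^b]$. Given an upper function, take $V$ as in \eqref{V} with $T=1$. Put $\la=2/s$, so that $\la r_0\le1$. It suffices to show that $V\ge r_0^2$ on some dyadic cube of side $r_0$ that meets $F$. Suppose not. Then $(0,r_0)$ is admissible in each of these cubes.

{\it Step 1: a tree of cubes.} These cubes form generation $0$. The children of a cube $Q$ are the cubes of $\cD_{j(Q)}(Q)$ that meet $F$, with $j(Q)$ given by Lemma \ref{lem:decay}. Since $\al\ge1$, \eqref{decay} gives
$$
\sum_{Q'\text{ child of }Q}E(Q')^\al\le\frac12\,E(Q)^\al+C\la^{\al(p-1)}r^{D+\ga}.
$$
In generation $0$ we have $E(Q)^\al\le r_0^{D+\ga}$. The tree has at most $\La r^{-D}$ cubes of side $r$. Summing generation by generation, we obtain
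\begin{equation}\label{tree}
\sum_{Q\text{ in the tree}}E(Q)^\al\le C\La\,\la^{\al(p-1)}r_0^\ga\le C\La s^2.
\end{equation}

Call a cube $Q$ of the tree, of side $r$, {\it bad} if $\Phi_p(V,Q)\ge r^{(p-1)(\ve-1)}$. A bad cube has $E(Q)^\al\ge r^{\al(N-p+p\ve)}\ge r^\si$. Since $\cH^\si_\infty(F)\ge\La s$, \eqref{tree} shows that the bad cubes do not cover $F$, if $s_0$ is small. So some $x\in F$ lies in a branch $Q_0\supset Q_1\supset\cdots$ with no bad cubes.

{\it Step 2: $V(x)$ is small.} Let $r_k$ be the side of $Q_k$, so that $2^{-J}\le r_{k+1}/r_k\le1/2$. Choose admissible pairs $(P_k,\om_k)$ in $Q_k$, with $(P_0,\om_0)=(0,r_0)$, such that
$$
\fhi_p(g_k,\om_k)<r_k^{(p-1)(\ve-1)},\qquad g_k=|\na P_k|.
$$
Let $\de>0$. If $\om_k\ge\de g_k$, then $\fhi_p(g_k,\om_k)\ge\fhi_p(1/\de,1)\,\om_k^{p-1}$. So in every case
\begin{equation}\label{omega}
\om_k\le\de\,g_k+C_\de\,r_k^{\ve-1}.
\end{equation}

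Apply \eqref{harnack} to $V-P_k$ in $Q_k$ and to $V-P_{k+1}$ in $Q_{k+1}$. Both functions lie between $0$ and $C(\om_k+\om_{k+1}+1)\,r_k$ on a common subset of $Q_{k+1}$ of measure at least $|Q_{k+1}|/2$. Their difference is affine, and hence
\begin{equation}\label{affine}
\max_{Q_{k+1}}|P_{k+1}-P_k|\le C\,(\om_k+\om_{k+1}+1)\,r_k.
\end{equation}
In particular $g_{k+1}\le g_k+C(\om_k+\om_{k+1}+1)$. For a small fixed $\de$, \eqref{omega} turns this into
$$
g_{k+1}\le\tfrac54\,g_k+C\,r_{k+1}^{\ve-1}.
$$
Since $g_0=0$ and $r_{k+1}^{\ve-1}\ge\sqrt2\,r_k^{\ve-1}$, induction gives $g_k+\om_k\le Cr_k^{\ve-1}$.

Thus $P_k$ has oscillation at most $Cr_k^\ve$ on $Q_k$, and it is within $Cr_k^\ve$ of $V$ at some point of $Q_k$. By continuity, $P_k(x)\to V(x)$. Summing \eqref{affine}, we get $V(x)\le Cr_0^\ve<1$ if $s_0$ is small. But $V=1$ on $F$.
\end{proof}

\begin{thm}[Varadhan's formula for $1<p<2$]\label{th:small-p}
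Set $1<p<2$, and let $u$ be the generalized solution, or any solution, of \eqref{heat}--\eqref{boundary}. Suppose that every ball centred on $\Ga$ contains a compact set $F\subset\RR^N\setminus\Om$ satisfying \eqref{dimension}. Then \eqref{varadhan} holds uniformly on bounded subsets of $\Om$. This is the case, in particular, under \eqref{hausdorff}, and hence under \eqref{topological}.
\par
The conclusion is false, even for solutions, if equality is allowed in \eqref{hausdorff}, or in \eqref{dimension} with any given value of $\dimB F$ in $[N+p-2,N]$.
\end{thm}

\begin{proof}
If $F$ satisfies \eqref{dimension}, Lemma \ref{lem:content} applies with $\si$ slightly less than $\dim_HF$ and $D$ slightly greater than $\dimB F$. So $F$ is active, and Lemma \ref{lem:criterion} gives \eqref{varadhan}. Under \eqref{hausdorff} take $F=K\cap\ol B_r(y)$, for which $\dimB F\le N$. The last assertion is Theorem \ref{th:counterexample}.
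\end{proof}

\subsection{Rates of convergence and time-invariant surfaces}\label{sec:consequences}

\begin{cor}[Rate of convergence]
Let $\kappa:(0,1/2]\to(0,1]$. For all $y\in\Ga$ and $r\le1/2$, assume that $\Cp_p(\ol B_r(y)\setminus\Om)\ge\kappa(r)$ if $2\le p\le\infty$, and that $|\ol B_r(y)\setminus\Om|\ge\kappa(r)$ if $1<p<2$. Then
$$
4t\log u(x,t)+p'\,d_\Ga(x)^2=O\Bigl(\inf_{0<r\le1/2}\Bigl\{r+t\log\frac1{t\,\kappa(r)}\Bigr\}\Bigr)\quad\text{as } t\to0^+,
$$
uniformly on bounded subsets of $\Om$.
\end{cor}

\begin{proof}
The upper bound is Lemma \ref{lem:above}. For the lower bound, let $y\in\Ga$ be nearest to $x$ and $F=\ol B_r(y)\setminus\Om$. Use Lemma \ref{lem:capacity}, or Lemma \ref{lem:content} with $\si=D=N$, and then \eqref{lower} with $s=c\,t^2\kappa(r)$.
\end{proof}

For the domains of \cite[Theorem 2.11]{BM1}, the choice $r=2t$ returns the rate found there. For $p>N$, points have positive capacity, so the error is $O(t\log t)$ in every domain.

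A surface $\Sigma\subset\Om$ is {\it time-invariant} if $u(\cdot,t)$ is constant on $\Sigma$ for each $t>0$ (see \cite{MS}). Taking the limit in \eqref{varadhan} at two points of $\Sigma$, as in \cite{BM1}, gives the following.

\begin{cor}
Let $u$ be a solution of \eqref{heat}--\eqref{boundary}. If $p\ge2$, or if the hypothesis of Theorem \ref{th:small-p} holds, then $d_\Ga$ is constant on every time-invariant surface.
\end{cor}

\appendix
\section{Viscosity solutions and $p$-superharmonic functions}

We have $\cL u=\tr[A(\na u)\na^2u]$, where
\begin{equation}\label{matrix}
A(\xi)=\frac1{p-1}\,\mathrm{Id}+\frac{p-2}{p-1}\,\frac{\xi\otimes\xi}{|\xi|^2},\qquad\xi\ne0,
\end{equation}
with the obvious meaning for $p=\infty$. A lower semicontinuous function $V$ satisfies $\cL V\le f$ if, whenever $\psi\in C^2$ touches $V$ from below at $x$, we have $\tr[A(\nu)\na^2\psi(x)]\le f(x)$ for some unit vector $\nu$. This vector must be parallel to $\na\psi(x)$ if $\na\psi(x)\ne0$. Subsolutions, and the parabolic notions, are defined in the same way.

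\subsection{Parabolic case}

As usual, the viscosity inequalities remain valid for test functions that touch only at times not later than the time of contact.

In a smooth bounded domain, the comparison principle holds and \eqref{heat}--\eqref{boundary} has a solution. Bounded solutions of \eqref{heat} satisfy interior H\"older estimates. For these facts see \cite[Appendix A]{BM1}, \cite{BG2} and, for $p=\infty$, \cite{JK}.

Let $\Om_1\Subset\Om_2\Subset\cdots$ be smooth bounded domains with union $\Om$, and let $u_j$ be solutions in $\Om_j$. By comparison, the $u_j$ decrease to a limit $u$ that is independent of the choices made. This is the generalized solution. It is continuous on $\Om\times[0,\infty)$ and satisfies \eqref{heat} and \eqref{initial}. Any solution in $\Om$ lies below every $u_j$. So, if one exists, $u$ also satisfies \eqref{boundary}.

\subsection{Elliptic case}

Here $1<p<\infty$. If $V$ is continuous, $\cL V\le\la$ with $\la\ge0$, and $P$ is affine, then $\cM^-(\na^2(V-P))\le\la$. Here $\cM^-$ is Pucci's minimal operator with ellipticity constants $1$ and $1/(p-1)$. Hence \cite[Theorem 4.8]{CC} and a covering argument give two estimates. If $Q$ has side $r$ and $P\le V$ in $3Q$, then, for some $q_0=q_0(N,p)>0$,
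\begin{equation}\label{harnack}
\Bigl(\fint_Q(V-P)^{q_0}dx\Bigr)^{1/q_0}\le C\Bigl(\min_Q\,(V-P)+\la r^2\Bigr).
\end{equation}
If $\la=0$, then, for every affine $P$,
\begin{equation}\label{local-max}
\sup_{B_r}\,(P-V)\le C\fint_{B_{2r}}|P-V|\,dx.
\end{equation}

If $p\ge2$ and a Lipschitz function $W\ge0$ satisfies $\De_pW\le C(W^{p-1}+|\na W|^{p-1})$ weakly in $\RR^N$, then \cite[Theorem 1.2]{Tr} gives
\begin{equation}\label{trudinger}
\int_{B_2}W^{\frac12}dx\le C\Bigl(\min_{\ol B_1}W\Bigr)^{\frac12}.
\end{equation}

\begin{thm}\label{th:superharmonic}
\begin{enumerate}[(i)]
\item {\rm(\cite{JLM}, \cite{KMP})} A lower semicontinuous function $U\not\equiv\infty$ on a domain, with values in $(-\infty,\infty]$, is $p$-superharmonic if and only if $\cL U\le0$.
\item {\rm(\cite[Chapter 7]{HKM})} If $U$ is $p$-superharmonic, its truncations $\min\{U,i\}$ are weak supersolutions in $W^{1,p}_{\rm loc}$. Moreover, $U$ equals its essential lower limit at every point, and $U\in L^q_{\rm loc}$ for some $q>p-1$.
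\item {\rm(\cite[Theorem 7.35]{HKM})} A bounded $p$-superharmonic function extends, as such, across a relatively closed set of zero $p$-capacity.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:poisson}
Let $w\in W^{1,p}_{\rm loc}$ solve $-\De_pw=f$ in an open set, with $|f|\le M$, and put $X=|\na w|^{p-2}\na w$.
\begin{enumerate}[(i)]
\item {\rm(\cite{DB}, \cite{To})} The function $w$ has interior $C^{1,\al}$ bounds in terms of $M$ and $\int|w|^q\,dx$, for any $q>0$. On compactly contained balls,
\begin{equation}\label{gradient}
\sup_{B_r}|X|\le C\Bigl(\fint_{B_{2r}}|X|\,dx+Mr\Bigr).
\end{equation}
\item {\rm(\cite[Theorem 2.1]{CMa})} We have $X\in W^{1,2}_{\rm loc}$ and, if the open set contains $\ol B_6$,
\begin{equation}\label{cianchi}
\|\na X\|_{L^2(B_3)}\le C\bigl(\|f\|_{L^2(B_6)}+\|X\|_{L^1(B_6)}\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The supremum bounds in (i) are usually written with $L^p$ norms of $w$ and $\na w$ on the right. The exponents are lowered by the standard interpolation and iteration over concentric balls.

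We conclude with the form of the Alexandrov--Bakelman--Pucci argument used in Lemma \ref{lem:above}.

\begin{lem}[Contact points]\label{lem:contact}
Let $U$ be bounded and $p$-subharmonic near a closed ball $\ol B$, and let $\psi\in C^2(\ol B)$. Suppose that $U-\psi$ has a strict maximum over $\ol B$ at the centre. For $\eta>0$, let $S$ be the set of points where $U-\psi-\xi\cdot x$ attains its maximum over $\ol B$ for some $|\xi|\le\eta$. Then $|S|>0$.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Let $U_n$ be sup-convolutions decreasing to $U$. They are semiconvex and satisfy $\cL U_n\ge0$. For large $n$, the corresponding sets $S_n$ lie in $B$. At almost every point of $S_n$ we have $\na^2U_n\le\na^2\psi$ and $\cL U_n\ge0$, so $|\na^2U_n|$ is bounded there independently of $n$. The map $\na(U_n-\psi)$ is Lipschitz on $S_n$ and its image contains $B_\eta$. By the area formula, $|S_n|$ is bounded below by a positive constant independent of $n$. Every point that belongs to infinitely many $S_n$ belongs to $S$, and the claim follows.
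\end{proof}

\end{document}
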